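\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\GM}{\mathscr{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

\begin{document}

\title{Finiteness of higher Gauss--Manin stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 14G17, 13N10, 68R15}

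\begin{abstract}
We study when the Gauss--Manin direct images of a stratified bundle in characteristic $p$ are generically coherent in every family. For a bundle on a smooth projective variety, or a regular singular one with rational exponents, this happens if and only if its irreducible constituents have finite monodromy. For the bundle $x^a$ on a torus, it happens if and only if the $p$-adic digits of $a$ form an almost periodic sequence.
\end{abstract}
\maketitle

In characteristic zero the cohomology of a flat connection behaves well in families. If $f:Y\to S$ is smooth and $E$ is a regular singular connection on $Y$, then over a dense open subset of $S$ the relative de Rham cohomology sheaves of $E$ are coherent and commute with base change (see \cite{Del}, \cite{Katz}).

In characteristic $p$ the role of flat connections is played by stratified bundles, the $\Oh$-coherent modules over the full sheaf $\D$ of differential operators. The analogue of this finiteness theorem is known in the following cases. Ph\`ung \cite{Phung} proved that the relatively horizontal sections form a stratified bundle on $S$, compatible with base change when $f$ is proper, and Battiston \cite[Prop.~4.2]{Bat} extended the base change to regular singular bundles on families with a good compactification. Over a point, Yi \cite{Yi} proved that stratified bundles on smooth projective varieties have finite dimensional cohomology. For bundles with finite monodromy, finiteness in all degrees belongs to the theory of unit Frobenius modules (\cite{Lyu}, \cite{EK}, \cite{BB}).

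The study of the higher direct images of a general stratified bundle is proposed in \cite[\S2]{Phung}. Their coherence is questioned in \cite[Rem.~4.5]{Yi}, where it is expected to fail in general. We work with the $\D$-module direct images $\GM^i(Y/S,E)$, which are quasi-coherent for every smooth $f$ and are dual to stratified cohomology for proper $f$ (see Section~\ref{sec:GM}). One cannot ask for coherence on all of $S$: for the trivial bundle on a family of elliptic curves, $\GM^0$ acquires arbitrary poles along the supersingular locus. The question is therefore the same as in characteristic zero. We say that a stratified bundle $E$ on $X$ is \emph{GM-finite} if, for every smooth morphism $Y\to S$ and every $g:Y\to X$, the sheaves $\GM^i(Y/S,g^*E)$ are coherent over a dense open subset of $S$. Which bundles are GM-finite?

Our first result is a complete answer on projective varieties, and more generally when the local monodromy at infinity is finite and tame:

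\begin{introthm}[see Thm.~\ref{thm:proj}]\label{thm:1}
Let $X$ be the complement of a strict normal crossings divisor, possibly empty, in a smooth connected projective variety. Let $E$ be a stratified bundle on $X$ which is regular singular with rational exponents along this divisor. Then $E$ is GM-finite if and only if all its irreducible constituents have finite monodromy.
\end{introthm}

For projective $X$, the failure of finiteness can always be seen on a smooth projective family of curves (Corollary~\ref{cor:proper}).

One might now guess that finite monodromy is the only source of finiteness. Our second result shows that it is not. For $a\in\Z_p^r$ let $\Oh(a)$ be the stratified line bundle on $\mathbb{G}_m^r$ generated by the symbol $x^a$. A sequence in a finite set is \emph{almost periodic} if every block that occurs in it infinitely often occurs with bounded gaps.

\begin{introthm}[see Thm.~\ref{thm:torus}]\label{thm:2}
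Let $a=\sum a_np^n\in\Z_p^r$, with $a_n\in\{0,\dots,p-1\}^r$. Then $\Oh(a)$ is GM-finite if and only if the sequence $(a_n)$ is almost periodic. This is also the exact condition for the dimensions of the cohomology of the fibers to be constructible in every family.
\end{introthm}

Thus finiteness holds for uncountably many irrational exponents, for instance those with Thue--Morse or Sturmian digits, and it fails for Haar almost every exponent. Theorem~\ref{thm:2} decides the question for all regular singular bundles on a torus (Corollary~\ref{cor:torus}). For irrational exponents on other varieties we only obtain a sufficient condition (Theorem~\ref{thm:ap}).

Both theorems come from writing $\GM^i$ as the limit of an infinite product of matrices of functions on $S$. When the matrices follow an almost periodic pattern, a block of minimal rank returns with bounded gaps, and finitely many open conditions keep the rank of the product constant. For the converse statements we show that twisting $E$ by bundles with finite monodromy allows us to prescribe the matrices. On a torus this is a direct computation. On a projective curve it is a consequence of a density lemma for the Cartier operator (Lemma~\ref{lem:density}), in the spirit of Burnside's theorem. Suitable choices then make the rank drop on a Zariski dense set.

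Section~\ref{sec:strat} fixes the language and lists the results we quote, and Section~\ref{sec:GM} contains the construction and the formal properties of the direct images. The finiteness theorem is proved in Section~\ref{sec:ap}, and the twisting construction is given in Section~\ref{sec:twist}. Sections~\ref{sec:torus} and~\ref{sec:proj} prove Theorems~\ref{thm:2} and~\ref{thm:1} respectively.

\subsection*{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p>0$. A variety is a \emph{smooth} separated $k$-scheme of finite type. We write $F$ for the absolute Frobenius, which is faithfully flat on varieties.

A \emph{family over $X$} consists of a smooth morphism of varieties $f:Y\to S$ of pure relative dimension, with $S$ connected, together with a morphism $g:Y\to X$. It is \emph{affine} if $Y$ and $S$ are affine. We write $\omega$ for the relative canonical bundle and usually $E$ for $g^*E$. Points of $S$ need not be closed.

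\section{Stratified sheaves}\label{sec:strat}

\begin{definition}
A \emph{system} on a variety $X$ is a sequence of quasi-coherent sheaves $(V_n)_{n\geq0}$ with $\Oh_X$-linear maps $\beta_n:V_n\to F^*V_{n+1}$. A \emph{stratified sheaf} is a system $(M_n,\sigma_n)$ whose maps are isomorphisms. It is a \emph{stratified bundle} if $M_0$ is coherent, and it is \emph{generically coherent} if $M_0$ is coherent on a dense open subset.
\end{definition}

By a theorem of Katz, stratified bundles are the same as $\Oh_X$-coherent $\D_{X/k}$-modules (see \cite[Thm.~1.3]{Gie}), and they are locally free. Generically coherent stratified sheaves are stable under subquotients and extensions.

We write $\beta_{n,j}:V_n\to F^{j*}V_{n+j}$ for the composite of $j$ consecutive maps of a system. The \emph{limit} of the system is the stratified sheaf
\[M_n=\varinjlim_j F^{j*}V_{n+j}.\]
For constant systems this is the construction of \cite{Lyu}. Taking the limit is exact, commutes with pullback, and ignores finitely many terms. The sheaf $M_0$ can be computed from the terms $V_n$ and the maps $\beta_{n,m}$ with $n\in m\N$; we refer to data of this shape as an \emph{$m$-system}. If the $V_n$ are free of one and the same finite rank, then for every point $s$
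\begin{equation}\label{eq:rank}
\dim M_0\otimes k(s)=\sup_n\,\inf_j\,\rk\beta_{n,j}(s).
\end{equation}
In particular, on a connected variety this dimension is largest at the generic point.

We will use the following known facts.

\begin{proposition}\label{prop:known}
Let $E$ be a stratified bundle on a connected variety $X$.
\begin{itemize}
\item[i)] \emph{(see \cite{dS} and \cite[\S2]{Kin})} The monodromy group of $E$ is finite if and only if $E$ is trivialized by a finite \'etale cover. It does not change under restriction to a dense open subset.
\item[ii)] \emph{(see \cite[\S3]{Gie} and \cite{Kin})} Suppose that $X$ is the complement of a strict normal crossings divisor in a variety $\overline X$, and that $E$ is regular singular along it. The exponents of $E$ lie in $\Z_p/\Z$, and under a finite pullback they are multiplied by the ramification indices. If they all vanish, then $E$ extends to a stratified bundle on $\overline X$.
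\item[iii)] \emph{(see \cite[Prop.~2.3]{EM})} If $X$ is a projective curve and $E$ is irreducible, then $E_n$ is stable of degree $0$ for all large $n$.
\item[iv)] \emph{(see \cite[Thm.~3.5]{ES})} If $X$ is projective and $Z\subset X$ is a smooth curve which is a complete intersection of ample divisors, then $E$ and $E_{|Z}$ have the same monodromy group.
\end{itemize}
\end{proposition}

An exponent is called \emph{rational} if it lies in $\Z_{(p)}/\Z$. It is then killed by an integer prime to $p$.

\section{The higher Gauss--Manin stratifications}\label{sec:GM}

Let $f:Y\to S$ be smooth. Factor the Frobenius of $Y$ as $Y\xrightarrow{F_{Y/S}}Y\times_{S,F}S\xrightarrow{w}Y$, and let $F_{Y/S*}\omega\to w^*\omega$ be the relative Cartier operator. By the projection formula and flat base change it induces, for every quasi-coherent sheaf $V$ on $Y$, an $\Oh_S$-linear map
\[C:R^if_*(F^*V\otimes\omega)\to F^*R^if_*(V\otimes\omega).\]
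The Cartier operator commutes with \'etale pullback on $Y$ and with base change on $S$. On local sections we have $C(y^pv)=(1\otimes y)\,C(v)$ for $y\in\Oh_Y$. If $x_1,\dots,x_d$ are invertible relative \'etale coordinates and $\omega_0=\bigwedge dx_i/x_i$, then
\begin{equation}\label{eq:cartier}
C(x^e\omega_0)=\begin{cases}1\otimes x^{e/p}\omega_0&\text{if }e\in p\Z^d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

A system $(V_n,\beta_n)$ on $Y$ thus gives a system $R^if_*(V_n\otimes\omega)$ on $S$, with maps $C\circ\beta_n$. The same holds for $m$-systems, using the iterate $C^m$.

\begin{definition}
For a stratified bundle $E$ on $Y$, the $i$-th \emph{Gauss--Manin stratification} $\GM^i(Y/S,E)$ is the limit of the system $R^if_*(E_n\otimes\omega)$. For $s\in S$ we let $h^i(s)$ be the dimension of the corresponding limit for the fiber $Y_s\to\Spec k(s)$.
\end{definition}

\begin{remark}\label{rem:dual}
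This is the Frobenius description of the $\D$-module direct image $R^if_*(\omega\otimes_{\D_{Y/S}}E)$, see \cite{Haa}. If $f$ is proper of relative dimension $d$, then $C$ is Serre dual to Frobenius pullback. The dual of $\GM^i(Y_s/s,E)$ is then $\varprojlim F^{n*}H^{d-i}(Y_s,E_n^\vee)$, which is the stratified cohomology of $E^\vee$ on $Y_s$ (see \cite{Ogus}).
\end{remark}

\begin{lemma}\label{lem:basic}
Assume that $S$ is affine.
\begin{itemize}
\item[i)] If $Y$ is affine, then $\GM^i=0$ for $i>0$. The sheaf $\GM^0(Y/S,E)$ is flat over $S$, exact in $E$, and commutes with every base change.
\item[ii)] Given a finite affine open cover of $Y$, the $\GM^i(Y/S,E)$ are the cohomology sheaves of a bounded complex whose terms are finite sums of the $\GM^0(U/S,E)$, where $U$ runs over the intersections of the opens of the cover.
\item[iii)] Over an open subset where all the $\GM^i(Y/S,E)$ are coherent, they commute with base change and the functions $h^i$ are constant.
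\end{itemize}
\end{lemma}
\begin{proof}
The assertions in (i) hold for each term of the system and pass to the limit. For (ii), take the limit of the \v Cech complexes of the $E_n\otimes\omega$. In (iii), the complex from (ii) is a bounded complex of flat modules which commutes with base change and has locally free cohomology.
\end{proof}

\begin{definition}
A stratified bundle $E$ on $X$ is \emph{GM-finite} if $\GM^i(Y/S,E)$ is generically coherent for every family over $X$ and every $i$.
\end{definition}

\begin{lemma}\label{lem:formal}
GM-finite bundles are stable under pullback, subquotients, extensions, and direct image along finite \'etale covers. If $E$ is GM-finite, the functions $h^i$ are constructible in every family.
\end{lemma}
\begin{proof}
Stability under pullback is clear. By Lemma~\ref{lem:basic}(ii) the property can be tested on $\GM^0$ of affine families, which is an exact functor. This gives subquotients and extensions. If $\pi:X'\to X$ is finite \'etale, then $\GM^0(Y/S,\pi_*E')=\GM^0(Y\times_XX'/S,E')$.

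For the last claim, restrict the family to the smooth locus of an integral closed subscheme of $S$. By Lemma~\ref{lem:basic}(iii) the $h^i$ are constant on a dense open subset of it, and we conclude by noetherian induction.
\end{proof}

\section{Finiteness for almost periodic bundles}\label{sec:ap}

Let $(w_n)_{n\geq 0}$ be a sequence in a finite set. A \emph{block} is a finite string of consecutive terms, and it is \emph{recurrent} if it occurs infinitely often. Following \cite{MSU}, the sequence is \emph{almost periodic} if for every recurrent block the distances between consecutive occurrences are bounded.

\begin{lemma}\label{lem:ap}
Let $V$ be a coherent sheaf on a connected variety $S$, let $\Sigma$ be a finite set, and let $\beta_w:V\to F^*V$ be given for $w\in\Sigma$. If $(w_n)$ is an almost periodic sequence in $\Sigma$, then the limit of the system $(V,\beta_{w_n})$ is generically coherent.
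\end{lemma}
\begin{proof}
After shrinking $S$ we may assume that $V$ is free. A block $u$ of length $|u|$ defines a composite $\beta_u:V\to F^{|u|*}V$. Let $\rho(u)$ be its generic rank. If $u$ is contained in $u'$, then $\rho(u')\leq\rho(u)$.

Choose a non-empty recurrent block $u$ for which $\rho=\rho(u)$ is minimal. After removing an initial segment, the sequence has the form $uv_1uv_2u\cdots$, where the $v_j$ have bounded length. There are only finitely many different blocks $uv_ju$, so after removing a longer initial segment they are all recurrent. By minimality they all have generic rank $\rho$.

Shrink $S$ so that $\beta_u$ and the finitely many maps $\beta_{uv_ju}$ have rank $\rho$ at every point. The image $I$ of $\beta_u$ is then a subbundle of rank $\rho$. The map $F^{|u|*}\beta_{v_ju}$ sends $I$ into $F^{|v_ju|*}I$. Its image is that of $\beta_{uv_ju}$, a subbundle of rank $\rho$, so it induces an isomorphism $I\to F^{|v_ju|*}I$. The limit of the system is the direct limit of Frobenius pullbacks of these isomorphisms, hence it is coherent.
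\end{proof}

To apply this we must replace the modules of relative differential forms by coherent ones. We use the contraction argument of Anderson \cite{And}.

\begin{lemma}\label{lem:contract}
Let $Y\to S=\Spec R$ be smooth with $Y$ affine, and let $E$ be a stratified bundle on $Y$ with $E_n=\Oh_Y^r$, such that only finitely many different matrices $\sigma_n$ occur. Then $N=\Gamma(Y,\Oh_Y^r\otimes\omega)$ is an increasing union of finitely generated $R$-submodules, each of which forms a subsystem with limit $\GM^0(Y/S,E)$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_t$ generate the $R$-algebra $\Gamma(Y,\Oh_Y)$, and let $v_1,\dots,v_l$ generate $N$ over this algebra. Let $N_c$ be the $R$-span of the $y^\alpha v_i$ with $|\alpha|\leq c$. The maps $\beta_n=C\circ\sigma_n:N\to F^*N$ are finite in number. Hence there is $c_0$ such that $\beta_n(y^\epsilon v_i)\in F^*N_{c_0}$ for all $n$, all $i$ and all $\epsilon\in\{0,\dots,p-1\}^t$.

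Writing $\alpha=p\alpha'+\epsilon$ we have $\beta_n(y^\alpha v_i)=(1\otimes y^{\alpha'})\beta_n(y^\epsilon v_i)$, so that
\[\beta_n(N_c)\subset F^*N_{\lfloor c/p\rfloor+c_0}.\]
For $c\geq 2c_0$ the module $N_c$ is therefore a subsystem. For $c>2c_0$ the index strictly decreases, so every element of $N$ lands in a Frobenius pullback of $N_{2c_0}$ after finitely many steps. Thus the $N_c$ with $c\geq2c_0$ have the same limit as $N$.
\end{proof}

\begin{definition}
A stratified bundle $E$ on $X$ is \emph{almost periodic} if $X$ is covered by open subsets on which the $E_n$ have bases such that the matrices of the $\sigma_n$ take finitely many values and form an almost periodic sequence.
\end{definition}

\begin{theorem}\label{thm:ap}
Almost periodic stratified bundles are GM-finite.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(ii) it suffices to treat affine families that map to one of the open subsets in the definition. For these, Lemma~\ref{lem:contract} presents $\GM^0$ as the limit of a system to which Lemma~\ref{lem:ap} applies.
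\end{proof}

In particular we recover the known case.

\begin{corollary}\label{cor:finite}
If the irreducible constituents of $E$ have finite monodromy, then $E$ is GM-finite.
\end{corollary}
\begin{proof}
The trivial bundle is almost periodic. A bundle trivialized by a finite \'etale cover $\pi$ embeds in a sum of copies of $\pi_*\Oh$. Now apply Lemma~\ref{lem:formal}.
\end{proof}

\section{Twisting by bundles with finite monodromy}\label{sec:twist}

All the families on which finiteness fails will be produced by the next lemma. Let $f:Y\to S$ be smooth, with $Y$ connected and $S$ affine, and let $E$ be a stratified bundle on $Y$. Let $K$ be a vector bundle on $Y$ and let $\kappa:K\to F^{m*}K$ be a linear map. The sheaves $E_n\otimes K$, for $n\in m\N$, form an $m$-system with maps $\sigma_{n,m}\otimes\kappa$.

\begin{lemma}\label{lem:twist}
Suppose that $\kappa$ is generically an isomorphism, and let $Y^\circ\subset Y$ be a dense open subset. Then there are a non-empty affine variety $U$, \'etale over $Y^\circ$ and independent of $E$, and an injective morphism of $m$-systems
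\[f_*(E_n\otimes K\otimes\omega)\hookrightarrow f_{U*}(E_n\otimes\omega)^{\oplus\rk K},\]
where $f_U:U\to S$ is the induced map. In particular the limit of the left hand side is a subsheaf of $\GM^0(U/S,E)^{\oplus\rk K}$.
\end{lemma}
\begin{proof}
Choose a dense affine open subset of $Y^\circ$ on which $\kappa$ is invertible. By Lang's theorem (see \cite[Satz~1.4]{LS}) it has a finite \'etale cover $U$ over which $K$ has a basis $(e_i)$ with $\kappa(e_i)=F^{m*}e_i$. Over $U$, this basis identifies the $m$-system $E\otimes K$ with $E^{\oplus\rk K}$. Pulling back sections to $U$ commutes with $C$, and it is injective because $Y$ is integral.
\end{proof}

\section{Regular singular bundles on tori}\label{sec:torus}

Let $T=\mathbb{G}_m^r$ and write $a\in\Z_p^r$ as $\sum a_np^n$ with $a_n\in\{0,\dots,p-1\}^r$. The bundle $\Oh(a)$ is given by $E_n=\Oh_T$ and $\sigma_n=x^{a_n}$.

Any stratified line bundle on $T$ has $E_n\simeq\Oh_T$ and $\sigma_n=c_nx^{b_n}$, with $c_n\in k^*$ and $b_n\in\Z^r$. Rescaling the generators of $E_1,E_2,\dots$ successively by units, we can remove the constants and reduce the exponents to digits. This identifies the bundle with $\Oh(\sum b_np^n)$.

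\begin{theorem}\label{thm:torus}
The following are equivalent:
\begin{itemize}
\item[a)] the sequence $(a_n)$ is almost periodic;
\item[b)] $\Oh(a)$ is GM-finite;
\item[c)] for every family over $T$, the functions $h^i$ attached to $\Oh(a)$ are constructible.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ap}, (a) implies (b), and by Lemma~\ref{lem:formal}, (b) implies (c). Assume that (a) fails. We construct an affine family for which $h^0$ is not constructible.

There is a non-empty recurrent block $u$ whose occurrences end at positions $n_1<n_2<\cdots$ with unbounded gaps $e_j=n_{j+1}-n_j$. Choose an infinite set $J$ of indices along which $e_j$ tends to infinity and converges in $\widehat\Z$, say to $\mu$. Fix an integer $L\geq0$ such that $\mu$ is different from every integer $e>L$.

\emph{The base.} Let $\phi$ be the Frobenius automorphism of $\Fbar\subset k$. In the affine plane with coordinates $y,z$ consider the set
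\[\Gamma=\{(c,\phi^\mu(c))\mid c\in\Fbar\}\]
and the irreducible curves $Z_e=\{y^{p^e}=z\}$ for $e>L$. The point of $\Gamma$ above $c$ lies on $Z_e$ only if $c$ is in the fixed field of $\phi^{\mu-e}$, which is a proper subfield of $\Fbar$. Now $\Fbar$ is not the union of a finite set and finitely many proper subfields, since a generator of a suitable finite field avoids all of them. Therefore the Zariski closure of $\Gamma$ has an irreducible component of positive dimension which is contained in no $Z_e$ with $e>L$. Let $S=\Spec R$ be a smooth dense affine open subset of this component. Then $\Gamma\cap S$ is dense in $S$, and $y^{p^e}-z\neq0$ in $R$ for all $e>L$.

\emph{The family.} Put $\ell=|u|+L$ and $Y=T^\ell\times S$. Let $g:Y\to T$ send $(x_0,\dots,x_{\ell-1})$ to $\prod x_i^{p^i}$. Then $g^*\Oh(a)\simeq\Oh(b)$, where $b=(a,pa,\dots,p^{\ell-1}a)$. For $n\geq\ell$ the $n$-th digit of $b$ is
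\[b_n=(a_n,a_{n-1},\dots,a_{n-\ell+1}),\]
which records the block of length $\ell$ ending at position $n$. Accordingly, we read every $w\in\{0,\dots,p-1\}^{r\ell}$ as a string of length $\ell$. Consider the matrices
\[\Phi=\begin{pmatrix}1&y^p-y\\0&1\end{pmatrix},\qquad
\Psi=\begin{pmatrix}y^p-z&0\\1&0\end{pmatrix},\qquad
\Psi'=\begin{pmatrix}0&y^p-z\\0&1\end{pmatrix}.\]
Set $\Phi_w=\Phi$ if $w$ does not end with $u$. If $w$ ends with $u$, set $\Phi_w=\Psi$ when this is the only occurrence of $u$ in $w$, and $\Phi_w=\Psi'$ otherwise. Let $K=\Oh_Y^2$, $m=1$ and
\[\kappa=\sum_w\Phi_w\,x^{-w}=\xi\Phi+\eta\Psi+\eta'\Psi'.\]
Here $\xi,\eta,\eta'$ are sums of pairwise disjoint sets of monomials in $x$, and $\xi\neq0$. Hence
\[\det\kappa=\xi\,\bigl(\xi+(y-z)\eta+\eta'\bigr)\neq0.\]

\emph{A subsystem.} The coordinates of $b_n-w$ lie strictly between $-p$ and $p$. By \eqref{eq:cartier}, for $v\in R^2$ we get
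\[C(x^{b_n}\kappa\, v\,\omega_0)=(\Phi_{b_n}v)\,\omega_0\quad\text{in }F^*(R^2\omega_0)=R^2\omega_0.\]
So $V=R^2\omega_0$ is a subsystem of $f_*(\Oh(b)_n\otimes K\otimes\omega)$. Its limit $M$ is the direct limit of copies of $R^2$ along the matrices $\Phi_{b_n}^{(p^n)}$, where the exponent is applied to each entry.

For large $j$, the matrix at position $n_j$ has image generated by the vector $((y^p-z)^{p^{n_j}},1)$. The matrices at the positions strictly between $n_j$ and $n_{j+1}$ are twists of $\Phi$. Their contributions telescope, and they carry this vector to
\[\bigl((y^{p^{e_j}}-z)^{p^{n_j}},\,1\bigr).\]
The matrix at position $n_{j+1}$ retains the first coordinate if $e_j>L$, and the second one otherwise. Thus $M$ is the direct limit of copies of $R$ along multiplication by
\[\theta_j=\begin{cases}(y^{p^{e_j}}-z)^{p^{n_j}}&\text{if }e_j>L,\\1&\text{if }e_j\leq L.\end{cases}\]
All the $\theta_j$ are non-zero, so the generic fiber of $M$ has dimension $1$. At a point of $\Gamma\cap S$, the function $\theta_j$ vanishes for all large $j\in J$, so the fiber of $M$ is zero.

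\emph{Conclusion.} Let $U$ be given by Lemma~\ref{lem:twist}. By Lemma~\ref{lem:contract}, applied to $\Oh(b)^{\oplus2}$ on $U$, the system $V$ is contained in a system on a finitely generated module $N'$ whose limit is $\GM^0(U/S,\Oh(b))^{\oplus2}$. Shrink $S$ so that $N'/V$ is free. At each point $s$, the number $2h^0(s)$ for the family $U/S$ is then the sum of the fiber dimensions of the limits of $V$ and $N'/V$. By \eqref{eq:rank} the second summand never exceeds its generic value. Hence $h^0$ is strictly smaller than its generic value on the dense set $\Gamma\cap S$, and it is not constructible.
\end{proof}

\begin{corollary}\label{cor:torus}
A regular singular stratified bundle on $T$ is GM-finite if and only if each of its irreducible constituents is of the form $\Oh(a)$ with $(a_n)$ almost periodic.
\end{corollary}
\begin{proof}
The regular singular fundamental group of $T$ is commutative (see \cite[Prop.~7.1]{Bat}), so the constituents are line bundles. Apply Lemma~\ref{lem:formal} and Theorem~\ref{thm:torus}.
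\end{proof}

\begin{remark}
A tensor product of GM-finite bundles need not be GM-finite. Define strings by
\[u_0=0,\quad v_0=1,\qquad u_{j+1}=u_ju_jv_ju_j,\quad v_{j+1}=v_ju_jv_jv_j,\]
and let $a,b\in\Z_p$ have digits $\lim u_j$ and $\lim v_j$. Both sequences are concatenations of copies of $u_{j+1}$ and $v_{j+1}$, each of which contains $u_j$ and $v_j$. So they are almost periodic, and $\Oh(a)$ and $\Oh(b)^\vee$ are GM-finite by Theorem~\ref{thm:ap}.

The two sequences agree on arbitrarily long intervals, so $a-b$ has arbitrarily long runs of the digit $0$ or of the digit $p-1$. They also differ infinitely often and $b\notin\Z$, so $a-b\notin\Z$. The digits of $a-b$ are therefore not almost periodic.
\end{remark}

\section{Bundles on projective varieties}\label{sec:proj}

\subsection{A density lemma for the Cartier operator}
In this subsection $X$ is a connected projective curve of genus $\gamma$, and $E$ is an irreducible stratified bundle of rank $r$ on $X$. By Proposition~\ref{prop:known}(iii) there is $n_0$ such that $E_n$ is stable of degree $0$ for $n\geq n_0$. Fix a line bundle $A$ of degree at least $2\gamma+2$. For $n\geq n_0$ the space
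\[W_n=H^0(X,E_n\otimes A\otimes\omega)\]
has dimension $\rho=r(\deg A+\gamma-1)>0$. For $m\geq1$ put
\[H_m=H^0(X,A^{p^m-1})=\Hom(A,F^{m*}A),\]
and consider the $k$-linear map
\[\lambda_n:H_m\to\Hom_k(W_n,F^{m*}W_{n+m}),\qquad \lambda_n(h)(v)=C^m(hv).\]

\begin{lemma}\label{lem:density}
There is $m\geq1$ such that, for all $n,n'\geq n_0$ with $E_n\not\simeq E_{n'}$, the map
\[(\lambda_n,\lambda_{n'}):H_m\to\Hom_k(W_n,F^{m*}W_{n+m})\oplus\Hom_k(W_{n'},F^{m*}W_{n'+m})\]
is surjective.
\end{lemma}
\begin{proof}
As $k$ is perfect, we may regard the Cartier operator as an $\Oh_X$-linear surjection $F_*\omega\to\omega$, with kernel $F_*\Oh_X/\Oh_X$. Put
\[G_j=E_{n+j}^{\oplus\rho}\oplus E_{n'+j}^{\oplus\rho}.\]
This bundle is polystable of degree $0$ and rank $t=2\rho r$, and $F^*G_{j+1}=G_j$. Note that $E_{n+j}\not\simeq E_{n'+j}$. Let $\tau\in H^0(G_0\otimes A\otimes\omega)$ be a section whose components are a basis of $W_n$ followed by a basis of $W_{n'}$. We have to find $m$, independent of $n$ and $n'$, such that
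\[H_m\to H^0(G_m\otimes A\otimes\omega),\qquad h\mapsto C^m(h\tau)\]
is surjective.

\emph{Step 1: surjectivity on sheaves.} Consider the map
\[\psi_j:F^j_*A^{-1}\xrightarrow{\ \tau\ }F^j_*(G_0\otimes\omega)\xrightarrow{\ C^j\ }G_j\otimes\omega,\]
and write its image as $I_j\otimes\omega$ with $I_j\subset G_j$. Then $I_{j+1}\otimes\omega=C(F_*(I_j\otimes\omega))$. In a local coordinate $x$, a section $v$ of $G_j$ can be written $\sum_{i=0}^{p-1}x^iF^*v_i$, where $v_i\,dx=C(x^{p-1-i}v\,dx)$. It follows that
\begin{equation}\label{eq:incl}
I_j\subset F^*I_{j+1}.
\end{equation}

Let $N$ be a line bundle of degree $\deg A+2\gamma$. For every closed point $x$ and every $j$,
\[H^1\bigl(F^j_*A^{-1}\otimes N(-x)\bigr)=H^1\bigl(A^{-1}\otimes N(-x)^{p^j}\bigr)=0.\]
So $F^j_*A^{-1}\otimes N$ is globally generated, and so is its quotient $I_j\otimes\omega\otimes N$. Together with the semistability of $G_j$ this gives
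\[-c\leq\deg I_j\leq0,\qquad\text{where } c=t(\deg N+2\gamma-2).\]

Fix $e$ with $p^e>c$ and put $j_0=t(e+1)$. By \eqref{eq:incl} the ranks of the $I_j$ are non-decreasing, and they lie between $1$ and $t$. Hence there is $j$ with $e\leq j\leq j_0$ and $\rk I_{j-e}=\rk I_j$. By \eqref{eq:incl} again, $p^e\deg I_j\geq\deg I_{j-e}\geq-c$, so $\deg I_j=0$.

A subsheaf of degree $0$ of $G_j$ has the form $(E_{n+j}\otimes Q)\oplus(E_{n'+j}\otimes Q')$ for subspaces $Q,Q'\subset k^\rho$. We have $I_0\subset F^{j*}I_j$, so a proper subspace $Q$ or $Q'$ would give a linear relation in the chosen basis of $W_n$ or $W_{n'}$. Therefore $I_j=G_j$, and by \eqref{eq:incl} the map $\psi_{j_0}$ is surjective.

\emph{Step 2: surjectivity on sections after a twist.} The kernel $P$ of $\psi_{j_0}$ is a subsheaf of the fixed bundle $F^{j_0}_*A^{-1}$, and its rank and degree do not depend on $n,n'$. Its Harder--Narasimhan slopes are thus bounded independently of $n,n'$. So there is $l$, independent of $n,n'$, with $H^1(P\otimes A^{p^l})=0$. For $m=j_0+l$ we obtain a surjection
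\[H_m=H^0\bigl(F^{j_0}_*A^{-1}\otimes A^{p^l}\bigr)\to H^0\bigl(G_{j_0}\otimes A^{p^l}\otimes\omega\bigr),\qquad h\mapsto C^{j_0}(h\tau).\]

\emph{Step 3: removing the twist.} It remains to see that for all $i,j\geq0$ the map
\[C:H^0\bigl(G_j\otimes A^{p^{i+1}}\otimes\omega\bigr)\to H^0\bigl(G_{j+1}\otimes A^{p^i}\otimes\omega\bigr)\]
is surjective. Its cokernel embeds in $H^1(G_{j+1}\otimes A^{p^i}\otimes F_*\Oh_X/\Oh_X)$, which is a quotient of $H^1(G_j\otimes A^{p^{i+1}})$. The latter vanishes because $G_j$ is semistable of degree $0$ and $\deg A>2\gamma-2$.
\end{proof}

\begin{proposition}\label{prop:curve}
Suppose that $E$ has infinite monodromy, and let $X^\circ\subset X$ be a dense open subset. Then there is an affine family of curves $U\to S$ over $X^\circ$ such that $\GM^0(U/S,E)$ is not generically coherent.
\end{proposition}
\begin{proof}
Let $m$ be as in Lemma~\ref{lem:density}. We claim that the $E_n$ with $n\in m\N$ fall into infinitely many isomorphism classes. Otherwise one bundle would occur infinitely often. It would be isomorphic to one of its Frobenius pullbacks, hence trivialized by a connected finite \'etale cover $\pi$ (see \cite[Satz~1.4]{LS}). Then every $\pi^*E_n$ would be trivial, with constant matrices $\pi^*\sigma_n$. Changing the bases successively would show that $\pi^*E$ is trivial, contrary to the assumption.

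Let $S$ be the affine space associated with $H_m$, let $Y=X\times S$, let $K$ be the pullback of $A$, and let $\kappa:K\to F^{m*}K$ be the universal element of $H_m$. For $n\geq n_0$ the $m$-system $f_*(E_n\otimes K\otimes\omega)$ has terms $W_n\otimes\Oh_S$. Its maps are the $\lambda_n$, viewed as $\rho\times\rho$ matrices of linear forms on $S$. Put $\theta_n=\det\lambda_n$.

By the claim and Lemma~\ref{lem:density}, each $\lambda_n$ is surjective. So $\theta_n$ is the determinant of a matrix of independent linear forms, and it is non-zero and irreducible. By the same lemma, $\theta_n$ and $\theta_{n'}$ have different zero sets when $E_n\not\simeq E_{n'}$. The $\theta_n$ with $n\in m\N$ therefore define infinitely many irreducible hypersurfaces.

The limit of the system is an increasing union of free modules of rank $\rho$, and the determinants of the inclusions are powers of the $\theta_n$. If it were coherent on a dense affine open subset, the union would stabilize there, and $\theta_n$ would be invertible on this subset for all large $n\in m\N$. This is impossible, since the complement has finitely many components. Lemma~\ref{lem:twist}, with $Y^\circ=X^\circ\times S$, now gives the family $U$.
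\end{proof}

\subsection{The criterion for rational exponents}

\begin{theorem}\label{thm:proj}
Let $\overline X$ be a connected projective variety, $D\subset\overline X$ a strict normal crossings divisor, possibly empty, and $X=\overline X\setminus D$. Let $E$ be a stratified bundle on $X$ which is regular singular with rational exponents along $D$. Then $E$ is GM-finite if and only if its irreducible constituents have finite monodromy.
\end{theorem}
\begin{proof}
One implication is Corollary~\ref{cor:finite}. Conversely, assume that $E$ is GM-finite and that $\dim X>0$. Let $N$ be an integer prime to $p$ which kills the exponents. By Kawamata's covering lemma (see \cite[3.19]{EV}) there is a finite, surjective, generically \'etale map $\pi:X'\to\overline X$ from a smooth connected projective variety, such that $\pi^*D$ has strict normal crossings support and multiplicities divisible by $N$. By Proposition~\ref{prop:known}(ii), the bundle $\pi^*E$ extends to a stratified bundle $E'$ on $X'$.

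Let $E''$ be an irreducible constituent of $E'$. Let $Z\subset X'$ be a smooth complete intersection curve which meets $\pi^{-1}(X)$. By Proposition~\ref{prop:known}(iv), $E''_{|Z}$ is irreducible and has the same monodromy group as $E''$. By Lemma~\ref{lem:formal} its restriction to $Z\cap\pi^{-1}(X)$ is GM-finite, so by Proposition~\ref{prop:curve} this group is finite.

Over a dense open subset of $X$ where $\pi$ is \'etale, $E$ embeds in $\pi_*E'$, which is a successive extension of bundles with finite monodromy. We conclude by Proposition~\ref{prop:known}(i).
\end{proof}

\begin{corollary}\label{cor:proper}
Let $X$ be a connected projective variety and let $E$ be a stratified bundle having a constituent with infinite monodromy. Then there is a smooth projective family of curves $f:Y\to S$ over $X$ such that $\GM^0(Y/S,E)$ is not generically coherent.

Moreover, the first stratified cohomology group of $E^\vee$ on the generic fiber is not spanned by finitely many sections of $\varprojlim F^{n*}R^1f_*E_n^\vee$ over a dense open subset. So on no dense open subset is this inverse limit both coherent and compatible with base change.
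\end{corollary}
\begin{proof}
Restrict to a complete intersection curve, and apply Proposition~\ref{prop:curve} and Lemma~\ref{lem:basic}(i). This gives an affine family of curves $U\to S$ over $X$ such that $\GM^0(U/S,E)$ is not generically coherent. That property survives shrinking $S$ and finite faithfully flat base change. We may therefore assume that $U$ is the complement of a union $B$ of disjoint sections in a smooth projective family of curves $Y$, and that the map to $X$ extends to $Y$.

There is an exact sequence of systems
\[0\to f_*(E_n\otimes\omega)\to f_*\bigl(E_n\otimes\omega(*B)\bigr)\to f_*\bigl(E_n\otimes\omega(*B)/\omega\bigr).\]
By \eqref{eq:cartier}, iterating $C$ reduces every pole to a simple one and preserves residues. So the limit of the last system is the direct image of $E_{|B}$, which is coherent. The limit of the middle system is $\GM^0(U/S,E)$, and the first assertion follows.

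By duality, a section of the inverse limit gives a linear form on $M=\GM^0(Y/S,E)$, and the cohomology group in question is the dual of the generic fiber of $M$ (Remark~\ref{rem:dual}). The sheaf $M$ is torsion free. If finitely many sections spanned this dual, they would embed $M$ in a free module of finite rank over a dense open subset, and $M$ would be coherent there.
\end{proof}

\end{document}
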